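\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\shift}{\textsc{Shift}}
\renewcommand{\arraystretch}{1.4}

\title{The Price of Stability of Non-Preemptive Coordination Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove polynomial lower bounds on the Price of Stability (PoS) of
non-preemptive coordination mechanisms for makespan minimization on $m$
unrelated machines. Every local ordering policy that guarantees the existence of
pure Nash equilibria has PoS $\Omega(\sqrt m)$. If the policy ignores the names
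of the machines, the bound rises to $\Omega(\sqrt{m\log m})$. The best lower
bound known before was $\Omega(\log m)$, for the Price of Anarchy, and it is
attained by a policy whose games may have no pure equilibrium.

We complement this with a simple ordering policy that has a potential, converges
in $n$ rounds of best responses by the $n$ jobs, and has Price of Anarchy
$O(\sqrt{m\log m})$. It is the first non-preemptive mechanism with guaranteed
pure equilibria and ratio $o(m)$, which answers a question of Caragiannis. The
policy is optimal up to a constant factor among symmetric ordering policies that
guarantee equilibria, and up to a factor of $O(\sqrt{\log m})$ among all
ordering policies that do so.
\end{abstract}

\section{Introduction}

Selfish users of a shared system can produce outcomes that are far from optimal.
The loss is measured by the Price of Anarchy (PoA)~\cite{KP} at the worst
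equilibrium, and by the Price of Stability (PoS)~\cite{ADKTWR} at the best one.
\emph{Coordination mechanisms}, introduced by Christodoulou, Koutsoupias and
Nanavati~\cite{CKN}, aim to reduce this loss without central control. In the
scheduling version, each machine announces a local rule for processing its jobs,
and each job then picks the machine on which it finishes earliest. The designer
has two goals: pure equilibria should exist, and their makespan should be small.

The most basic rules are \emph{ordering policies}, under which a machine runs its
jobs one after another according to a priority order. For $m$ unrelated machines,
each of the two goals is well understood on its own. The policy
\textsc{ShortestFirst} always has pure equilibria, as shown by Immorlica, Li,
Mirrokni and Schulz~\cite{ILMS}, but its PoA is $\Theta(m)$~\cite{IK,AFJMS}.
Azar, Fleischer, Jain, Mirrokni and Svitkina~\cite{AFJMS} obtained a PoA of
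$O(\log m)$ by ordering jobs according to their \emph{inefficiency}, the ratio of
their processing time to that on their fastest machine. No ordering policy does
asymptotically better~\cite{AFJMS,FS}. However, their policy may have no pure
equilibrium, and then its guarantee says nothing. The same defect appears for
\textsc{LongestFirst}~\cite{CDT} and for general priority lists, already on two
unrelated machines~\cite{RST}.

Later work reconciled the two goals by allowing machines to interrupt jobs or to
stay idle. With this freedom, equilibria can be guaranteed together with a PoA of
$O(\log^2 m)$~\cite{AFJMS} and even $O(\log m)$, as shown by
Caragiannis~\cite{Car} and, for anonymous jobs, by Caragiannis and
Fanelli~\cite{CF}. Abed and Huang~\cite{AH} gave a lower bound of
$\Omega(\log m/\log\log m)$ for a broad class of such mechanisms. Without
preemption and idle time, nothing better than \textsc{ShortestFirst} was known
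to guarantee equilibria, and Caragiannis~\cite{Car} asked whether a ratio of
$o(m)$ is possible. For ordering policies this left an exponential gap, between
$\Omega(\log m)$ and $O(m)$; see Table~\ref{tab:results}.

This gap is the subject of the present paper. The difficulty on the lower bound
side is that a slow equilibrium does not suffice: the inefficiency-based policy
has none with ratio beyond $O(\log m)$. A proof must use the assumption that
equilibria exist in \emph{other} instances, and turn it into information about
an otherwise arbitrary family of orders.

\subsection{Our Results}

We call an ordering policy \emph{stable} if all its games have pure Nash
equilibria, and \emph{symmetric} if it is invariant under renaming the machines.
Both \textsc{ShortestFirst} and the inefficiency-based policy are symmetric.

\begin{table}[t]
\centering\small
\caption{The best Price of Anarchy of ordering policies on $m$ unrelated
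machines. The new lower bounds hold for the Price of Stability as well.}
\label{tab:results}
\medskip
\begin{tabular}{r|c|c|}
\multicolumn{1}{r}{} & \multicolumn{1}{c}{Previous results} & \multicolumn{1}{c}{This paper}\\
\cline{2-3}
equilibria not guaranteed & $\Theta(\log m)$ \cite{AFJMS,FS} & \\
\cline{2-3}
stable & $\Omega(\log m)$, $O(m)$ \cite{FS,ILMS} & $\Omega(\sqrt m)$, $O(\sqrt{m\log m})$\\
\cline{2-3}
stable and symmetric & $\Omega(\log m)$, $O(m)$ \cite{FS,ILMS} & $\Theta(\sqrt{m\log m})$\\
\cline{2-3}
\end{tabular}
\end{table}

\paragraph{Lower Bound for General Policies}
Theorem~\ref{th:general} shows that every stable ordering policy has PoS
$\Omega(\sqrt m)$. The machines may use different orders, and these may depend in
any way on job IDs, machine names and full vectors of processing times. We assume
only that equilibria exist, not that there is a potential. Thus the failure of
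the inefficiency-based policy is shared by every ordering policy with PoA
$o(\sqrt m)$. Together with~\cite{Car}, the theorem also shows that preemption
and idle time improve the achievable ratio exponentially once equilibria are
required.

\paragraph{Symmetric Policies}
For symmetric stable policies we raise the bound to $\Omega(\sqrt{m\log m})$
(Theorem~\ref{th:symmetric}), which is tight. Without symmetry, a factor of
$O(\sqrt{\log m})$ between our bounds remains open.

\paragraph{A Stable Policy with Sublinear Ratio}
In Section~\ref{sec:upper} we let each machine order jobs by their processing
time \emph{minus $K$ times their smallest processing time}. This policy is
symmetric, has a potential (Lemma~\ref{lem:potential}), and converges in $n$
rounds (Proposition~\ref{prop:rounds}). For $K=\sqrt{m/\ln m}$ its PoA is
$O(\sqrt{m\log m})$ (Corollary~\ref{cor:upper}).

\paragraph{Our Techniques}
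The lower bounds build on the idea with which Christodoulou, Gairing,
Giannakopoulos and Spirakis~\cite{CGGS} bound the PoS of weighted congestion
games. They line up players with geometric weights, so that each player is pushed
away from her optimal resource by her predecessors. An induction along the line
then controls all equilibria at once. Lemma~\ref{lem:chain} carries this over to
scheduling, with a block of jobs in place of each player.

In~\cite{CGGS} the cost functions are chosen to make the induction work, whereas
here the policy is given. So the geometric weights take on a second task. By
Ramsey's theorem, there is a subsequence of them on which the policy can tell
only which of two jobs is heavier. We then prove that a stable policy must admit
a long line, with weights that either decrease or increase along it. Otherwise we
exhibit an instance without equilibria. Using Ramsey's theorem to make an
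algorithm order-invariant is a classical device~\cite{NS}, and a Ramsey-type
argument was applied to coordination mechanisms in~\cite{AH}. Deriving structure
from guaranteed existence is in the spirit of Harks and Klimm~\cite{HK}. The
harmonic sum in Theorem~\ref{th:symmetric} is that of online load balancing lower
bounds~\cite{ANR}.

For the upper bound, we observe that the lexicographic potential of
\textsc{ShortestFirst}~\cite{ILMS} survives if an arbitrary job-specific constant
is subtracted from both priorities and completion times. We choose the constants
so that jobs of inefficiency at most $K$ go first. An inefficiency threshold of
about $\sqrt m$ was used by Davis and Jaffe~\cite{DJ} in a centralized algorithm,
and our geometric decay argument follows the analysis in~\cite{AFJMS}.

\section{Model and Notation}

We write $[m]=\{1,\dots,m\}$ for the set of machines.

\paragraph{Jobs and Ordering Policies}
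A \emph{job} $i$ consists of a positive integer ID, also denoted by $i$, and a
vector of processing times $(p_{i1},\dots,p_{im})\in(0,\infty]^m$ whose minimum
$q_i=\min_j p_{ij}$ is finite. An \emph{instance} is a finite nonempty set of
jobs with distinct IDs. A (local) \emph{ordering policy} specifies, for each
machine $j$, a relation $\prec_j$ on the jobs with $p_{ij}<\infty$ that is a
strict total order on every set of such jobs with distinct IDs. If
$i\prec_j i'$, we say that $i$ \emph{precedes} $i'$ on $j$. These are the
deterministic local policies, without preemption or idle time, in which the
relative order of two jobs does not depend on the presence of
others~\cite{AFJMS}. For sets of jobs, $G\prec_j G'$ means that every job of $G$
precedes every job of $G'$.

A permutation $\sigma$ of $[m]$ acts on vectors by moving entry $j$ to position
$\sigma(j)$, and on jobs by permuting the vector and keeping the ID. A policy is
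\emph{symmetric} if $i\prec_j i'\iff\sigma i\prec_{\sigma(j)}\sigma i'$ for all
$\sigma,j,i,i'$.

\paragraph{Nash Equilibria}
In a \emph{profile} $\vs$, each job $i$ chooses a machine $s_i$ on which her
processing time is finite. Her cost is her completion time
\[
C_i(\vs)=p_{is_i}+\sum_{k:\ s_k=s_i,\ k\prec_{s_i}i}p_{ks_i}.
\]
A profile is a (pure Nash) \emph{equilibrium} if no job can lower her cost by
changing machine. A policy is \emph{stable} if every instance has an equilibrium.

\paragraph{Makespan and Price of Stability}
The \emph{makespan} of $\vs$ is $\max_iC_i(\vs)$, and $\opt$ is its minimum over
all profiles. The PoA and the PoS of an instance are the largest and the smallest
makespan of an equilibrium, divided by $\opt$. For a stable policy, we take the
supremum over all instances with $m$ machines.

\paragraph{Combinatorial Tools}
We use Ramsey's theorem~\cite{GRS} in two forms. If the pairs of an infinite set
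are coloured with finitely many colours, then some infinite subset has all its
pairs in one colour. For all $c$ and $k$ there is an $a_0$ such that every
$c$-colouring of the pairs of $[a_0]$ has such a subset of size $k$. We also use
Tur\'an's bound: a graph with $v$ vertices and at most $dv$ edges has an
independent set of size at least $v/(2d+1)$.

\section{Lower Bounds}
\label{sec:lower}

Section~\ref{sec:general} treats arbitrary stable policies and develops our
tools. Section~\ref{sec:symmetric} reuses them for symmetric policies.

\subsection{General Ordering Policies}
\label{sec:general}

\begin{theorem}
\label{th:general}
Every stable ordering policy on $m$ machines has Price of Stability at least
$(K-6)/66$, where $K=\lfloor\sqrt{m/14}\rfloor$.
\end{theorem}

We begin with some notation. Fix an ordering policy on $m\geq4$ machines and a
finite set $\mathcal V$ of positive integers with maximum $\Gamma$. A \emph{type}
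is a vector $\tau\in(\mathcal V\cup\{\infty\})^m$ with at least one finite entry.
A job of type $\tau$ and \emph{weight} $w$ has processing time $w\tau(j)$ on
machine $j$. Let
\[
\lambda=(10m\Gamma)!\qquad\text{and}\qquad\varepsilon=\frac1{10m}.
\]
Then $\Gamma/\lambda\leq\varepsilon$, and $\lambda$ is divisible by all positive
integers up to $\max\{m,\Gamma\}$. The next lemma selects geometrically
decreasing weights on which the policy behaves uniformly. It is proved in
Appendix~\ref{app:blocks}.

\begin{lemma}
\label{lem:blocks}
There are weights $w_1>\dots>w_m$, all negative integer powers of $\lambda$, and
for each type $\tau$ and $t\in[m]$ a \emph{block} $[\tau,t]$ of $3m/w_m$ jobs of
type $\tau$ and weight $w_t$, such that all IDs are distinct and the following
hold.
\begin{enumerate}
\item[(i)] If $G\neq G'$ are blocks whose types are finite on $j$, then
$G\prec_jG'$ or $G'\prec_jG$.
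\item[(ii)] For $t<t'$, whether $[\tau,t]\prec_j[\tau',t']$ holds depends only on
$j$, $\tau$ and $\tau'$. If it holds, we write $\tau\rhd_j\tau'$.
\item[(iii)] If the policy is symmetric, then
$\tau\rhd_j\tau'\iff\sigma\tau\rhd_{\sigma(j)}\sigma\tau'$ for every permutation
$\sigma$.
\end{enumerate}
\end{lemma}

So $\tau\rhd_j\tau'$ means that heavy jobs of type $\tau$ precede light jobs of
type $\tau'$ on $j$. If both types are finite on $j$ and the relation fails, the
light jobs come first. All jobs in this section are taken from these blocks. In
particular, all their finite processing times lie in $[w_m,\varepsilon]$.

Our first tool produces instances in which every equilibrium is slow. Each block
has its own home machines, and earlier blocks can overtake it there.

\begin{lemma}
\label{lem:chain}
Let $G_1,\dots,G_r$ be distinct blocks, of types $\tau_1,\dots,\tau_r$, and let
$H_1,\dots,H_r$ be disjoint sets of $h\geq1$ machines each. Suppose that
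$\tau_t$ equals $\eta\in\mathcal V$ on all of $H_t$, and that for all $t<t'$ and
$j\in H_{t'}$ we have $\tau_t(j)<\infty$ and $G_t\prec_jG_{t'}$. Let
\[
\rho=\sum_{j\in[m]}\ \max_{t:\ j\notin H_t}\frac1{\tau_t(j)},
\]
where $1/\infty$ and an empty maximum are $0$. Then there is an instance with
$\opt\leq1$ in which every equilibrium has makespan at least
$(r-1)/(1+\rho\eta/h)$.
\end{lemma}

\begin{proof}
From each block $G_t$ take jobs of total weight $h/\eta$, and let $G_t$ now denote
these jobs. By the choice of $\lambda$, their number is a multiple of $h$.
Spreading them evenly over $H_t$ gives $\opt\leq1$.

Fix an equilibrium with makespan $T$, and let $x_t$ be the fraction of $G_t$ that
is on $H_t$. The jobs that are away from their homes have total weight at most
$\rho T$, so
\begin{equation}
\label{eq:leak}
\sum_{t}x_t\geq r-\rho T\eta/h.
\end{equation}
Let $y_t$ be the minimum, over $j\in H_t$, of the total processing time of the
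jobs on $j$ that precede all of $G_t$. Suppose that $x_t>0$. Some machine of $H_t$
spends at least $x_t$ time on $G_t$, so the last job $i\in G_t$ on it has cost at
least $y_t+x_t$. Now let $t'>t$ and $j\in H_{t'}$. Since $i$ does not gain by
moving to $j$, the jobs on $j$ that precede her have total processing time at
least $y_t+x_t-\varepsilon$. By transitivity they precede all of $G_{t'}$. Hence
\[
y_{t'}\geq y_t+x_t-\varepsilon .
\]
Applying this along the indices with $x_t>0$ gives
$T\geq\sum_tx_t-r\varepsilon\geq\sum_tx_t-1$. Together with~\eqref{eq:leak}, this
proves the lemma.
\end{proof}

Next we derive a restriction from stability. Our jobs can use many machines, and
we cannot delete options from a job, since this may change her priority. The
following lemma, proved in Appendix~\ref{app:isolation}, lets us block the
unwanted options instead. A type is \emph{supported in} a set of machines if it is
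infinite outside that set.

\begin{lemma}
\label{lem:isolation}
If the policy is stable, there is a set $M$ of at least $m/7$ machines with the
following property. Let $S\subseteq M$ with $|S|=3$, and let $J$ be a set of jobs
from blocks whose types are supported in $M$. Suppose that the processing times
of $J$ on some machine of $S$ sum to at most $1$. Then the game in which the jobs
of $J$ may only use $S$, under the same orders $\prec_j$, has an equilibrium.
\end{lemma}

From now on the policy is stable and $M$ is this set. Roughly speaking, the next
lemma says that a heavy job cannot yield to light jobs on one machine and
overtake them on a machine where she is slower.

\begin{lemma}
\label{lem:gadget}
Let $j_1,j_2,j_3\in M$ be distinct, let $a\geq3$, and let $\zeta,\omega,\upsilon$
be types supported in $M$ with the entries
\[
\begin{array}{c|ccc}
 & j_1&j_2&j_3\\ \hline
\zeta&\text{finite}&\infty&\text{finite}\\
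\omega&a&a+1&\text{at least }a+2\text{, possibly }\infty\\
\upsilon&a&\infty&a+2
\end{array}
\]
Then it is impossible that both
$[\zeta,2]\prec_{j_1}[\omega,1]\prec_{j_1}[\upsilon,1]$ and
$[\upsilon,1]\prec_{j_3}[\zeta,2]$.
\end{lemma}

\begin{proof}
Assume that both hold, and measure time in units of $w_1$. A job of $[\zeta,2]$
has processing time $z$ on $j_1$ and $z'$ on $j_3$, where
$z,z'\leq\Gamma/\lambda\leq0.1$. Let $\nu=\lfloor1/z\rfloor+1$, so that
\[
(\nu-2)z<1<\nu z\leq1.1 .
\]
Let $J$ consist of $\nu$ \emph{light} jobs from $[\zeta,2]$, one job
$W\in[\omega,1]$ and one job $Y\in[\upsilon,1]$. In the original units, their
processing times on $j_1$ sum to at most $(1.1+2a)w_1\leq3\varepsilon\leq1$. By
Lemma~\ref{lem:isolation}, the game on $\{j_1,j_2,j_3\}$ has an equilibrium. Only
$W$ can use $j_2$, where she pays $a+1$. Hence she is not on $j_3$.

Suppose that $Y$ is on $j_3$. A light job would pay more than $a+2$ there, and at
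most $1.1$ on $j_1$, so all light jobs are on $j_1$. Then $W$ would pay
$\nu z+a>a+1$ on $j_1$, so she is on $j_2$. But now $Y$ can move to $j_1$ and pay
$\nu z+a<a+2$, a contradiction.

Suppose that $Y$ is on $j_1$, so that $j_3$ holds only light jobs. If at least
$\nu-1$ light jobs were on $j_1$, the last of them would pay at least
$(\nu-1)z>0.9$, and at most $2z'\leq0.2$ after moving to $j_3$. So at most
$\nu-2$ are on $j_1$. Then the cost of $W$ on $j_1$ is less than $a+1$, and she is
there. Consequently $Y$ pays at least $2a>a+2$. On $j_3$ she would be first and
pay $a+2$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
We may assume that $K\geq7$. Let $\mathcal V=\{1,K,K+1,\dots,K+4,K^2\}$. Since
$K^2+3K+1\leq2K^2\leq m/7$, we can choose in $M$ distinct machines $u_x$, $b_x$,
$b'_y$ for $x,y\in[K]$, a \emph{reference} machine $R$, and disjoint sets
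$V_1,\dots,V_K$ of $K$ further machines each. For every \emph{row} $x\in[K]$ and
\emph{column} $y\in[K]$, define a type $\tau^{x,y}$ by
\[
\begin{array}{c|ccccccc}
j&u_x&u_{x'}\ (x'\neq x)&b_x&R&b'_y&V_y&V_{y'}\ (y'\neq y)\\ \hline
\tau^{x,y}(j)&1&K&K+1&K+2&K+3&K+4&K^2
\end{array}
\]
and let it be infinite elsewhere. Call such a type $\tau$ \emph{high} if
$\tau\rhd_R\tau$, and \emph{low} otherwise. At least half of the $K^2$ types are
of the same kind. So some column has at least $K/2$ high types, or some row has
at least $K/2$ low types.

\medskip
\emph{Case 1: column $y$ has at least $K/2$ high types.}
Let the home of $\tau^{x,y}$ be $\{u_x\}$. For distinct types $\tau,\zeta$ of this
column, call $\tau$ an \emph{exception} for $\zeta$ if $\tau\rhd_R\zeta$ holds,
but $\tau\rhd_j\zeta$ fails on the home machine $j$ of $\zeta$.

Each $\zeta$ has at most one exception. Indeed, suppose that it has two, and let
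$j_1$ be its home machine. Name them $\omega$ and $\upsilon$ so that
$[\omega,1]\prec_{j_1}[\upsilon,1]$. Let $j_2=b_x$, where $x$ is the row of
$\omega$, and let $j_3=R$. The three types have the entries required by
Lemma~\ref{lem:gadget}, with $a=K$. Since both are exceptions,
$[\zeta,2]\prec_{j_1}[\omega,1]$ and $[\upsilon,1]\prec_{j_3}[\zeta,2]$. This
contradicts the lemma.

By Tur\'an's bound, there are $r\geq K/6$ high types in the column, none of which
is an exception for another. Number them so that
$[\tau_1,2]\prec_R\dots\prec_R[\tau_r,2]$. For $t<t'$, since $\tau_t$ is high,
\[
[\tau_t,1]\prec_R[\tau_t,2]\prec_R[\tau_{t'},2].
\]
Thus $\tau_t\rhd_R\tau_{t'}$, and so $\tau_t\rhd_j\tau_{t'}$ on the home machine
$j$ of $\tau_{t'}$. Lemma~\ref{lem:chain} therefore applies to the blocks
$G_t=[\tau_t,t]$, whose weights decrease, with $h=\eta=1$. Each of the following
five groups of machines contributes at most $1$ to $\rho$: the $u_x$; the $b_x$;
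the pair $R,b'_y$; the set $V_y$; and the other sets $V_{y'}$. Hence the PoS is
at least $(r-1)/6$.

\medskip
\emph{Case 2: row $x$ has at least $K/2$ low types.}
Now let the home of $\tau^{x,y}$ be $V_y$. For distinct types $\tau,\zeta$ of this
row, call $\tau$ an \emph{exception} for $\zeta$ if $\tau\rhd_R\zeta$ fails, but
$\tau\rhd_j\zeta$ holds on some home machine $j$ of $\tau$.

Again each $\zeta$ has at most one exception. If it has two, let $j_1=R$ and name
them so that $[\omega,1]\prec_R[\upsilon,1]$. Let $j_2=b'_y$, where $y$ is the
column of $\omega$. Let $j_3$ be a home machine of $\upsilon$ with
$\upsilon\rhd_{j_3}\zeta$. Then $\omega(j_3)=K^2\geq K+4$ and
$[\zeta,2]\prec_R[\omega,1]$, which contradicts Lemma~\ref{lem:gadget} with
$a=K+2$.

Choose $r\geq K/6$ low types in the row, none of which is an exception for
another, and number them so that $[\tau_1,1]\prec_R\dots\prec_R[\tau_r,1]$. For
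$t<t'$, since $\tau_t$ is low,
\[
[\tau_t,2]\prec_R[\tau_t,1]\prec_R[\tau_{t'},1].
\]
Thus $\tau_{t'}\rhd_R\tau_t$ fails, and so $\tau_{t'}\rhd_j\tau_t$ fails on every
home machine $j$ of $\tau_{t'}$. Lemma~\ref{lem:chain} now applies to the blocks
$G_t=[\tau_t,r+1-t]$, whose weights increase, with $h=K$ and $\eta=K+4\leq2h$.
Five groups again contribute at most $1$ each to $\rho$: the machine $u_x$; the
other $u_{x'}$; the pair $R,b_x$; the $b'_y$; and the union of the $V_y$. Hence
the PoS is at least $(r-1)/11$.

In both cases the PoS is at least $(K/6-1)/11=(K-6)/66$.
\end{proof}

\subsection{Symmetric Policies}
\label{sec:symmetric}

Under a symmetric policy we may place the entries of a type on any machines we
like. This allows us to stop loading a machine once it has served as a home,
which gains a logarithmic factor in one of the two cases.

\begin{theorem}
\label{th:symmetric}
Every symmetric stable ordering policy on $m$ machines has Price of Stability at
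least $\left(\frac1{16}-o(1)\right)\sqrt{m\ln m}$.
\end{theorem}

We need one more lemma, whose proof is in Appendix~\ref{app:symmetry}.

\begin{lemma}
\label{lem:symmetry}
Let the policy be symmetric, and fix a type $\tau_0$. For permutations
$\tau,\tau'$ of $\tau_0$ that are finite on $j$, whether $\tau\rhd_j\tau'$ holds
depends only on the values $\tau(j)$ and $\tau'(j)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:symmetric}]
Let $m$ be large, $K=\lfloor\sqrt{m/\ln m}\rfloor$ and $d=\lfloor m/8\rfloor$.
Let $\mathcal V=\{1,K,K+1,K+2,m^2\}$. A type is \emph{standard} if it has each of
the entries $1,K,K+1,K+2$ once, the entry $m^2$ exactly $d$ times, and is infinite
elsewhere. By Lemma~\ref{lem:symmetry}, for standard types we may write
$\tau(j)\rhd\tau'(j)$ in place of $\tau\rhd_j\tau'$.

We first show that $K\rhd1$ holds or $(K+2)\rhd m^2$ fails. Suppose otherwise.
Since $|M|\geq d+6$, we can take five machines $j_1,b_1,b_2,c_1,c_2\in M$ and two
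standard types $\alpha_1,\alpha_2$ supported in $M$, such that $\alpha_e$ has the
entries $K,K+1,K+2$ on $j_1,b_e,c_e$ and is infinite on $b_{3-e},c_{3-e}$. Without
loss of generality, $[\alpha_1,1]\prec_{j_1}[\alpha_2,1]$. Put $\omega=\alpha_1$,
$\upsilon=\alpha_2$, $j_2=b_1$ and $j_3=c_2$. Let $\zeta$ be a standard type
supported in $M$ with the entries $1,\infty,m^2$ on $j_1,j_2,j_3$. By our
supposition, $[\zeta,2]\prec_{j_1}[\omega,1]$ and
$[\upsilon,1]\prec_{j_3}[\zeta,2]$. This contradicts Lemma~\ref{lem:gadget} with
$a=K$.

\medskip
\emph{Case 1: $(K+2)\rhd m^2$ fails.}
Let $r=d+1$. For $t\in[r]$, let $\tau_t$ have the entry $K+2$ on machine $t$, the
entry $m^2$ on the other machines of $[r]$, and the entries $1,K,K+1$ on machines
$r+1,r+2,r+3$. Lemma~\ref{lem:chain} applies to $G_t=[\tau_t,r+1-t]$ and
$H_t=\{t\}$, with $\eta=K+2$ and $\rho\leq1+2/K+r/m^2\leq2$. So the PoS is at
least
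\[
\frac{d}{2K+5}=\left(\tfrac1{16}-o(1)\right)\sqrt{m\ln m}.
\]

\emph{Case 2: $K\rhd1$ holds.}
Let $g=\lceil12\ln m\rceil$ and $\ell=\lfloor m/(2g)\rfloor$. We choose indices
$\kappa_1,\dots,\kappa_\ell$ such that, for all standard types $\tau,\tau'$ and
all $t<t'$,
\begin{equation}
\label{eq:order}
\tau(j)=K\ \text{ and }\ \tau'(j)\in\{1,K\}
\quad\Longrightarrow\quad
[\tau,\kappa_t]\prec_j[\tau',\kappa_{t'}].
\end{equation}
If $K\rhd K$ holds, take $\kappa_t=t$. Otherwise take $\kappa_t=m+1-t\geq2$. Then
\eqref{eq:order} is immediate for $\tau'(j)=K$, and for $\tau'(j)=1$ it follows
from $[\tau,\kappa_t]\prec_j[\tau,1]\prec_j[\tau',\kappa_{t'}]$.

Form $g$ disjoint \emph{lanes} of $\ell$ machines each, and set aside $d+2$ further
\emph{shared} machines. Number the machines of each lane $1,\dots,\ell$. For every
lane and all $1\leq t<v\leq\ell$, take a standard type $\tau$ with entry $1$ on
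machine $t$, entry $K$ on machine $v$, and all its other finite entries on the
shared machines. The \emph{group} $(t,v)$ of this lane consists of jobs from
$[\tau,\kappa_t]$. Their total weight is $1$ if $v=t+1$, and $1/(\ell-t)$
otherwise. Assigning every group $(t,v)$ to machine $t$ of its lane shows that
$\opt\leq2$.

Fix an equilibrium with makespan $T$, and suppose that $T\leq K\ln m$. The jobs on
the shared machines have total weight at most
$T(2/K+d/m^2)\leq3T/K\leq3\ln m$. So in some lane this weight is at most $1/4$.
The following claim is proved in Appendix~\ref{app:lane}, by induction along the
lane.

\begin{claim}
\label{claim:lane}
If the jobs of a lane put total weight at most $1/4$ on the shared machines, then
some machine of that lane has load at least $K\ln\frac{\ell}{4K}$.
\end{claim}

Hence every equilibrium has
$T\geq K\min\{\ln m,\ln\frac\ell{4K}\}=\left(\frac12-o(1)\right)\sqrt{m\ln m}$,
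and the PoS is at least half of this.
\end{proof}

\section{Upper Bounds}
\label{sec:upper}

Lemma~\ref{lem:gadget} shows what goes wrong when jobs are sorted by
inefficiency. A heavy job then yields to light jobs on some machines and
overtakes them on others where she is slower. We avoid this by comparing
inefficiency with a single threshold. For $K>1$, the policy $\shift_K$ gives job
$i$ on machine $j$ the \emph{index}
\[
\pi_{ij}=p_{ij}-Kq_i,
\]
and lets $i\prec_jk$ if $(\pi_{ij},i)<(\pi_{kj},k)$. Here and below, pairs are
compared lexicographically. The policy is clearly symmetric. We prove in
Section~\ref{sec:potential} that it is stable, and bound its PoA in
Section~\ref{sec:poa}.

\subsection{The Shifted Potential}
\label{sec:potential}

Let $D_i(\vs)=C_i(\vs)-Kq_i$. This is the starting time of job $i$ plus her index
on her machine. Let $\Phi(\vs)$ be the list of all pairs $(D_i(\vs),i)$, sorted in
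increasing order.

\begin{lemma}
\label{lem:potential}
Under $\shift_K$, every improving move strictly decreases $\Phi$ in the
lexicographic order. In particular, $\shift_K$ is stable.
\end{lemma}

\begin{proof}
Let job $i$ improve by moving to machine $j$, and let $\theta$ be her new pair.
Her old pair is larger than $\theta$. The only jobs whose costs increase are the
jobs $k$ on $j$ with $i\prec_jk$. The old starting time of such a job is at least
the new starting time of $i$, and $(\pi_{kj},k)>(\pi_{ij},i)$. So her old pair is
also larger than $\theta$.

Suppose that exactly $r$ old pairs are smaller than $\theta$. None of them
increases, so none of the first $r$ entries of $\Phi$ increases. Entry $r+1$ was
larger than $\theta$, and it is now at most $\theta$. Thus $\Phi$ decreases, and a
profile that minimizes $\Phi$ is an equilibrium.
\end{proof}

Equilibria are also reached quickly. In a \emph{round}, every job gets at least
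one turn, in which she switches to a best response if this lowers her cost. The
proof of the next statement is in Appendix~\ref{app:rounds}.

\begin{proposition}
\label{prop:rounds}
Under $\shift_K$, an instance with $n$ jobs reaches an equilibrium from any
profile within $n$ rounds.
\end{proposition}

\subsection{The Upper Bound}
\label{sec:poa}

\begin{theorem}
\label{th:upper}
For every $K>1$, the Price of Anarchy of $\shift_K$ on $m$ machines is at most
\[
(4K+1)\lceil\log_4K\rceil+\frac{7m}{3K}.
\]
\end{theorem}

The two terms correspond to the two cases in the proof of
Theorem~\ref{th:symmetric}. Balancing them gives our main positive result.

\begin{corollary}
\label{cor:upper}
For $m\geq2$ and $K=\sqrt{m/\ln m}$, the policy $\shift_K$ is symmetric and
stable, and has Price of Anarchy at most $(4+o(1))\sqrt{m\ln m}$. Hence the best
Price of Anarchy and the best Price of Stability of a symmetric stable ordering
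policy are both $\Theta(\sqrt{m\log m})$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Scale time so that $\opt=1$, and let $o(i)$ be the machine of job $i$ in an
optimal profile. Fix an equilibrium, with costs $C_i$. Call job $i$
\emph{efficient} on $j$ if $p_{ij}\leq Kq_i$, that is, if $\pi_{ij}\leq0$. Each
machine $j$ runs its efficient jobs first, say during $[0,E_j]$. For $t\geq0$
define
\[
B(t)=|\{j:E_j>t\}|\qquad\text{and}\qquad Q(t)=\sum_{i:\ C_i>t}q_i .
\]
Note that $Q(0)\leq\sum_ip_{i,o(i)}\leq m$. We show that $Q$ decays geometrically
until it is $O(m/K)$, and then bound the remaining time.

First we claim that
\begin{equation}
\label{eq:QB}
Q(t+1)\leq B(t)+m/K .
\end{equation}
A job that is not efficient on $o(i)$ has $q_i<p_{i,o(i)}/K$, so these jobs
contribute at most $m/K$ in total. A job that is efficient on $o(i)$ is preceded
there only by efficient jobs, so the equilibrium condition gives
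$C_i\leq E_{o(i)}+1$. If she finishes after $t+1$, then $o(i)$ is counted by
$B(t)$. Each such machine accounts for a total of at most $1$, which
proves~\eqref{eq:QB}.

Next, $B(t+4K)$ machines run efficient jobs throughout the interval $(t,t+4K]$.
These jobs finish after $t$, so their processing times sum to at most $KQ(t)$.
Hence $B(t+4K)\leq Q(t)/4$, and by~\eqref{eq:QB},
\[
Q(t+4K+1)\leq Q(t)/4+m/K .
\]
Iterating $r=\lceil\log_4K\rceil$ times gives, for $t^*=(4K+1)r$,
\begin{equation}
\label{eq:Qstar}
Q(t^*)\leq\frac m{4^r}+\frac{4m}{3K}\leq\frac{7m}{3K}.
\end{equation}

It remains to show that $C_i\leq t^*+Q(t^*)$ for every job $i$. Write $k<^*i$ if
$((1-K)q_k,k)<((1-K)q_i,i)$. We prove, by induction along this total order, the
stronger bound
\begin{equation}
\label{eq:tail}
C_i\leq t^*+\sum_{k\leq^*i:\ C_k>t^*}q_k .
\end{equation}
We may assume that $C_i>t^*$, so that the sum contains $q_i$. Let $j$ be a machine
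with $p_{ij}=q_i$. If no job on $j$ precedes $i$, then $C_i\leq q_i$ and we are
done. Otherwise let $k$ be the last job on $j$ that precedes $i$. The equilibrium
condition gives $C_i\leq C_k+q_i$. Moreover,
\[
((1-K)q_k,k)\leq(\pi_{kj},k)<(\pi_{ij},i)=((1-K)q_i,i),
\]
so $k<^*i$, and~\eqref{eq:tail} for $i$ follows from~\eqref{eq:tail} for $k$.
Combining~\eqref{eq:Qstar} and~\eqref{eq:tail} proves the theorem.
\end{proof}

\subsection{Symmetric vs General Policies}

The extra logarithm in Theorem~\ref{th:symmetric} comes from~\eqref{eq:order},
which lets the weights dictate the order of all groups in a lane. A policy that
reads machine names can rank these groups in an order of its own. We do not know
whether this can be exploited to reach a PoA of $O(\sqrt m)$. Our lower bounds
also rely on the orders $\prec_j$ being fixed. They do not cover randomized
policies, or policies under which the relative order of two jobs depends on the
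other jobs on the machine.

\appendix

\section{Lower Bound Proofs}

\subsection{Proof of Lemma~\ref{lem:blocks}}
\label{app:blocks}

For IDs $i<i'$ and positive integers $a,a'$, let $\chi(i,i',a,a')$ be the set of
triples $(j,\tau,\tau')$ such that $\tau$ and $\tau'$ are finite on $j$, and the
job with ID $i$ and vector $\lambda^{-a}\tau$ precedes on $j$ the job with ID $i'$
and vector $\lambda^{-a'}\tau'$. There are finitely many sets of triples, say $c$.
Choose $a_0$ so that every $c$-colouring of the pairs of $[a_0]$ has a
monochromatic subset of size $m$.

Colour each pair of IDs $i<i'$ by the array
$(\chi(i,i',a,a'))_{a,a'\in[a_0]}$. By the infinite Ramsey theorem, there is an
infinite set $I$ of IDs on which this array is constant. Denote its entries by
$\chi(a,a')$. Now colour each pair $a<a'$ of $[a_0]$ by $\chi(a,a')$. We obtain
$a_1<\dots<a_m$ such that $\chi(a_t,a_{t'})$ is the same set $\chi^*$ for all
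$t<t'$. Put $w_t=\lambda^{-a_t}$.

List the pairs $(\tau,t)$ in order of nondecreasing $t$, and give their blocks
consecutive segments of $I$, each with $3m/w_m$ IDs. Of any two blocks, one has
all its IDs below those of the other. So all comparisons between their jobs on a
given machine have the same outcome, which is (i). For $t<t'$, we have
$[\tau,t]\prec_j[\tau',t']$ exactly when $(j,\tau,\tau')\in\chi^*$, which is (ii).
For a symmetric policy, each set $\chi(i,i',a,a')$ is invariant under
$(j,\tau,\tau')\mapsto(\sigma(j),\sigma\tau,\sigma\tau')$. This gives (iii). \qed

\subsection{Proof of Lemma~\ref{lem:isolation}}
\label{app:isolation}

By Lemma~\ref{lem:blocks}(i), the blocks that are finite on a machine $j$ are
totally ordered by $\prec_j$. For a set $S$ of three machines with $j\notin S$,
let $F(j,S)$ be the first of them whose type is infinite on $S$. It exists,
because some type is finite only on $j$. Let $S_j$ be a choice of $S$ for which
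$F(j,S)$ comes latest in the order $\prec_j$.

Join every machine $j$ by an edge to the three machines of $S_j$. This graph has
at most $3m$ edges, so it has an independent set $M$ with $|M|\geq m/7$. Then
$S_j\cap M=\emptyset$ for all $j\in M$.

Now let $S$ and $J$ be as in the lemma. Let $G$ be a block that contains a job of
$J$, and let $j\notin S$ be a machine on which $G$ is finite. Then $j\in M$, so
$G$ is infinite on $S_j$. Therefore
\[
F(j,S)\preceq_jF(j,S_j)\preceq_jG .
\]
Also $G\neq F(j,S)$, since $G$ is finite on some machine of $S$. Hence
$F(j,S)\prec_jG$.

Consider the instance that consists of $J$ and all jobs of the blocks $F(j,S)$,
$j\notin S$. As the policy is stable, it has an equilibrium. Fix $j\notin S$. Some
machine holds at least $3/w_m$ jobs of $F(j,S)$, so some job $f\in F(j,S)$ has
cost at least $3$. Whether she is on $j$ or declines to move there, the jobs on
$j$ that precede her have total processing time at least $3-\varepsilon>1$. They
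also precede every job of $J$ that can use $j$. Thus a job of $J$ would pay more
than $1$ on $j$.

The added jobs cannot use $S$, so by assumption every job of $J$ can secure a cost
of at most $1$ in $S$. It follows that the jobs on $S$ are exactly those of $J$.
Their choices form an equilibrium of the restricted game. \qed

\subsection{Proof of Lemma~\ref{lem:symmetry}}
\label{app:symmetry}

Fix a machine $j$. For types that are finite on $j$, write $\tau\ll\tau'$ if
$\tau\rhd_j\tau'$ holds and $\tau'\rhd_j\tau$ fails. Equivalently,
$[\tau,t]\prec_j[\tau',t']$ for all $t\neq t'$. The first description shows that
$\ll$ is irreflexive and, by Lemma~\ref{lem:blocks}(iii), invariant under
permutations that fix $j$. The second shows that it is transitive: pass through a
third index.

Let $\sigma$ fix $j$. Suppose that $\tau\rhd_j\tau'$ holds and
$\tau\rhd_j\sigma\tau'$ fails. Then
\[
[\sigma\tau',t]\prec_j[\tau,1]\prec_j[\tau',t']\qquad\text{for all }t,t'\geq2 .
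\]
Taking $(t,t')=(2,3)$ and $(3,2)$ gives $\sigma\tau'\ll\tau'$. By invariance,
$\sigma^{k+1}\tau'\ll\sigma^k\tau'$ for all $k\geq0$. Since $\sigma$ has finite
order, transitivity yields $\tau'\ll\tau'$, a contradiction. Applying this to
$\sigma^{-1}$ as well, we get
\begin{equation}
\label{eq:stab}
\tau\rhd_j\tau'\iff\tau\rhd_j\sigma\tau'\qquad\text{whenever }\sigma(j)=j .
\end{equation}

Finally, let $\tau,\tau',\hat\tau,\hat\tau'$ be permutations of $\tau_0$ with
$\tau(j)=\hat\tau(k)$ and $\tau'(j)=\hat\tau'(k)$, both finite. Some permutation
$\sigma$ satisfies $\sigma(j)=k$ and $\sigma\tau=\hat\tau$. By
Lemma~\ref{lem:blocks}(iii), $\tau\rhd_j\tau'\iff\hat\tau\rhd_k\sigma\tau'$. The
types $\sigma\tau'$ and $\hat\tau'$ agree on $k$, so they differ by a permutation
that fixes $k$. Now apply~\eqref{eq:stab} on machine $k$. \qed

\subsection{Proof of Claim~\ref{claim:lane}}
\label{app:lane}

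All groups and machine numbers refer to the given lane. For $v>t\geq0$, let
$P_t(v)$ be the time that machine $v$ spends on the groups $(t',v)$ with
$t'\leq t$. Let $\Lambda_t\leq1/4$ be the weight that the groups with first
coordinate at most $t$ put on the shared machines.

Suppose that group $(t,v)$ puts weight $x>0$ on machine $t$, and let $i$ be the
last of its jobs there. By~\eqref{eq:order}, the groups $(t',t)$ with $t'<t$
precede it on machine $t$, so $i$ pays at least $P_{t-1}(t)+x$. Again
by~\eqref{eq:order}, only jobs of the groups $(t',v)$ with $t'\leq t$ can precede
$i$ on machine $v$. As she does not gain by moving there,
\begin{equation}
\label{eq:copy}
P_t(v)\geq P_{t-1}(t)+x-\varepsilon .
\end{equation}
In any case, if the group has total weight $\mu$ and puts weight $x\geq0$ on
machine $t$, then the rest is on $v$ or on the shared machines. Hence
\begin{equation}
\label{eq:fill}
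P_t(v)\geq P_{t-1}(v)+K\bigl(\mu-x-(\Lambda_t-\Lambda_{t-1})\bigr).
\end{equation}

Let $h_t=\sum_{t'=1}^{t-1}K/(\ell-t')$. We prove by induction on
$t=1,\dots,\ell-4K+1$ that
\[
\text{(a)}\quad P_{t-1}(t)\geq h_t,
\qquad\qquad
\text{(b)}\quad P_{t-1}(v)\geq h_t-\tfrac12-K\Lambda_{t-1}\quad\text{for all }v>t .
\]
Both are trivial for $t=1$. Assume them for some $t\leq\ell-4K$, and note that
$h_{t+1}-h_t\leq1/4$ and $\varepsilon\leq1/4$.

For (b), let $v>t+1$. If group $(t,v)$ has a job on machine $t$,
then~\eqref{eq:copy} gives $P_t(v)\geq h_t-\varepsilon\geq h_{t+1}-\frac12$.
Otherwise~\eqref{eq:fill}, with $x=0$ and $\mu=1/(\ell-t)$, gives
$P_t(v)\geq h_{t+1}-\frac12-K\Lambda_t$.

For (a), let $x$ be the weight that group $(t,t+1)$ puts on machine $t$. If
$x\geq1/2$, then~\eqref{eq:copy} gives
$P_t(t+1)\geq h_t+\frac12-\varepsilon\geq h_{t+1}$. Otherwise~\eqref{eq:fill},
with $\mu=1$, gives
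\[
P_t(t+1)\geq h_t-\tfrac12+K\left(\tfrac12-\Lambda_t\right)
\geq h_t-\tfrac12+\tfrac K4\geq h_{t+1},
\]
since $K\geq3$ for large $m$. This completes the induction.

By (a), machine $\ell-4K+1$ has load at least
$K\sum_{k=4K}^{\ell-1}1/k\geq K\ln\frac\ell{4K}$. \qed

\section{Upper Bound Proofs}

\subsection{Proof of Proposition~\ref{prop:rounds}}
\label{app:rounds}

We show that after $r\leq n$ rounds there is a set $F$ of $r$ jobs with two
properties. First, each job of $F$ precedes, on her current machine, all jobs
outside $F$ that can use it. Second, no job of $F$ has an improving move, whatever
the jobs outside $F$ do. For $r=0$ take $F=\emptyset$.

Given such a set $F$ with $r<n$, let $L_j$ be the time that machine $j$ spends on
$F$. Minimize the pair $(L_j+\pi_{ij},i)$ over all jobs $i\notin F$ and all
machines $j$ that they can use. Let $i$ be the job that attains the minimum, and
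let $A$ be the set of machines on which she attains it. Then $A$ is also the set
of minimizers of $L_j+p_{ij}$. Call this minimum value $c$.

By the first property, the cost of $i$ on any machine $j$ is at least
$L_j+p_{ij}$. It is therefore more than $c$ outside $A$. On a machine $j\in A$,
minimality gives $(\pi_{ij},i)<(\pi_{kj},k)$ for every other job $k\notin F$ that
can use $j$. So $i$ precedes all these jobs and pays exactly $c$, whatever they
do. After her turn in the next round she is on a machine of $A$, and
$F\cup\{i\}$ has both properties. \qed

\begin{thebibliography}{99}
\small

\bibitem{AH} F.~Abed and C.-C.~Huang. Preemptive coordination mechanisms for
unrelated machines. In \emph{Proc.\ ESA}, 2012.

\bibitem{ADKTWR} E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos,
T.~Wexler, and T.~Roughgarden. The price of stability for network design with
fair cost allocation. \emph{SIAM J.\ Comput.}, 38(4), 2008.

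\bibitem{AFJMS} Y.~Azar, L.~Fleischer, K.~Jain, V.~Mirrokni, and Z.~Svitkina.
Optimal coordination mechanisms for unrelated machine scheduling. \emph{Oper.\
Res.}, 63(3):489--500, 2015. Preliminary version by Azar, Jain, and Mirrokni in
SODA 2008.

\bibitem{ANR} Y.~Azar, J.~Naor, and R.~Rom. The competitiveness of on-line
assignments. \emph{J.\ Algorithms}, 18(2), 1995.

\bibitem{Car} I.~Caragiannis. Efficient coordination mechanisms for unrelated
machine scheduling. \emph{Algorithmica}, 66(3), 2013. Preliminary version in SODA
2009. arXiv:1107.1814.

\bibitem{CF} I.~Caragiannis and A.~Fanelli. An almost ideal coordination
mechanism for unrelated machine scheduling. \emph{Theory Comput.\ Syst.}, 63(1),
2019. arXiv:1605.04674.

\bibitem{CGGS} G.~Christodoulou, M.~Gairing, Y.~Giannakopoulos, and
P.~G.~Spirakis. The price of stability of weighted congestion games. \emph{SIAM
J.\ Comput.}, 48(5), 2019. arXiv:1802.09952.

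\bibitem{CKN} G.~Christodoulou, E.~Koutsoupias, and A.~Nanavati. Coordination
mechanisms. \emph{Theoret.\ Comput.\ Sci.}, 410(36), 2009.

\bibitem{CDT} J.~Cohen, C.~D\"urr, and Nguyen Kim Thang. Non-clairvoyant
scheduling games. \emph{Theory Comput.\ Syst.}, 49(1), 2011. arXiv:1101.1256.

\bibitem{DJ} E.~Davis and J.~M.~Jaffe. Algorithms for scheduling tasks on
unrelated processors. \emph{J.\ ACM}, 28(4), 1981.

\bibitem{FS} L.~Fleischer and Z.~Svitkina. Preference-constrained oriented
matching. In \emph{Proc.\ ANALCO}, 2010.

\bibitem{GRS} R.~L.~Graham, B.~L.~Rothschild, and J.~H.~Spencer. \emph{Ramsey
Theory}. Wiley, second edition, 1990.

\bibitem{HK} T.~Harks and M.~Klimm. On the existence of pure Nash equilibria in
weighted congestion games. \emph{Math.\ Oper.\ Res.}, 37(3), 2012.

\bibitem{IK} O.~H.~Ibarra and C.~E.~Kim. Heuristic algorithms for scheduling
independent tasks on nonidentical processors. \emph{J.\ ACM}, 24(2), 1977.

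\bibitem{ILMS} N.~Immorlica, L.~Li, V.~S.~Mirrokni, and A.~S.~Schulz.
Coordination mechanisms for selfish scheduling. \emph{Theoret.\ Comput.\ Sci.},
410(17), 2009.

\bibitem{KP} E.~Koutsoupias and C.~Papadimitriou. Worst-case equilibria. In
\emph{Proc.\ STACS}, 1999.

\bibitem{NS} M.~Naor and L.~Stockmeyer. What can be computed locally? \emph{SIAM
J.\ Comput.}, 24(6), 1995.

\bibitem{RST} V.~Ravindran Vijayalakshmi, M.~Schr\"oder, and T.~Tamir. Scheduling
games with machine-dependent priority lists. \emph{Theoret.\ Comput.\ Sci.}, 855,
2021. arXiv:1909.10199.

\end{thebibliography}
\end{document}
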